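\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\de}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\im}{\sqrt{-1}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\vp}{\varphi}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lem}{Lemma}

\begin{document}

\title[The Chern--Ricci flow on Hopf surfaces]{A short proof of the metric upper bound
for the Chern--Ricci flow on Hopf surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Edwards proved that the Chern--Ricci flow on a primary Hopf surface of class 1, started in
the $\de\db$-class of the Gauduchon--Ornea metric, stays bounded above up to its singular
time. We give a short proof. We estimate each diagonal entry of the metric separately, in
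its own holomorphic chart, where the estimate reduces to the concavity of $\log\det$. The
proof works in every dimension. Combined with Harnack's inequality, it gives the same bound
for an arbitrary initial Hermitian metric.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, let $\gamma(z)=(\alpha_1z_1,\dots,\alpha_nz_n)$ with all $|\alpha_j|>1$, and
let $M=(\C^n\setminus\{0\})/\langle\gamma\rangle$. Put
\[
 c=\tfrac2n\log|\alpha_1\cdots\alpha_n|,\qquad a_j=\tfrac2c\log|\alpha_j|>0,
\]
and define a real function $\rho$ on $\C^n\setminus\{0\}$ by
\begin{equation}\label{rho}
 \sum_j|z_j|^2e^{-a_j\rho}=1 .
\end{equation}
As a function of $\rho$, the left side decreases from $\infty$ to $0$ with negative
derivative. So $\rho$ is well defined and smooth, and $\rho\circ\gamma=\rho+c$ because
$e^{a_jc}=|\alpha_j|^2$. With $\Phi=e^\rho$, the forms
\[
 \eta=\ddb\rho,\qquad \Theta=\im\,\de\rho\wedge\db\rho,\qquad
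 \hat\omega=\frac{\ddb\Phi}{\Phi}=\eta+\Theta
\]
therefore descend to $M$. For $n=2$, the manifolds $M$ are the primary Hopf surfaces of
class 1, and $\hat\omega$ is the locally conformally K\"ahler metric of Gauduchon and
Ornea \cite{GO}. In the notation of \cite{E}, $a_j=2k_j$.

The Chern--Ricci flow of Hermitian metrics $\omega=\im\,g_{i\bar j}\,dz_i\wedge d\bar z_j$
is
\begin{equation}\label{flow}
 \de_t\omega=-\Ric(\omega)=\ddb\log\det g,\qquad \omega(0)=\omega_0 .
\end{equation}
We write $[0,T)$ for its maximal interval of existence. The main theorem of Edwards
\cite[Theorem 1.1]{E} is the case $n=2$ of the following.

\begin{thm}\label{A}
Let $\omega_0=\hat\omega+\ddb\psi>0$ with $\psi\in C^\infty(M,\mathbb R)$. Then $T=1/n$,
and there is a constant $C$ such that $\omega(t)\le C\hat\omega$ on $M\times[0,1/n)$.
\end{thm}

One more paragraph removes the hypothesis on $\omega_0$.

\begin{thm}\label{B}
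Let $\omega_0$ be any Hermitian metric on $M$. Then $T<\infty$, and there is a constant $C$
such that $\omega(t)\le C\hat\omega$ on $M\times[0,T)$. In particular, the diameter of
$(M,\omega(t))$ stays bounded.
\end{thm}

\subsection*{Previous results}
Tosatti and Weinkove \cite[Propositions 1.8 and 1.9]{TW} proved Theorem~\ref{A} when
$|\alpha_1|=\dots=|\alpha_n|$. Edwards \cite{E} proved it for $n=2$ and all
$\alpha_1,\alpha_2$, and I know of no other proof of his theorem. Shen and Smith \cite{SS}
proved analogous estimates for the continuity equation, an elliptic counterpart of the
flow. The survey \cite[Section 4]{TWs} records the bound for the flow only in the
$\de\db$-class of $\hat\omega$. To my knowledge Theorem~\ref{B} is new, even for the
standard Hopf surface.

\subsection*{What is new in the proof}
Edwards applies the maximum principle to $\tr_\chi\omega$ minus a multiple of the
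potential, where
\[
 \chi=\im\sum_k e^{-a_k\rho}\,dz_k\wedge d\bar z_k ,
\]
and he absorbs error terms using $\eta\ge0$. We keep these ideas of his. We remove the two
computations that make up most of his paper.

\begin{enumerate}
\item The evolution of $\tr_\chi\omega$ contains products of derivatives of $\chi$ with
derivatives of $\omega$. Controlling them takes torsion identities, a Cauchy--Schwarz
inequality, and an exact cancellation against second derivatives of $\chi$
\cite[Section 4, Lemma 4.1]{E}. No single chart removes these terms, because $\chi$ is not
K\"ahler. Our observation is that each summand of $\tr_\chi\omega$ is itself a function on
$M$, and \emph{each summand has its own chart in which no such term appears}
(Lemma~\ref{key}). The charts are similar in spirit to those of Guan and Li \cite{GL}.

\item Edwards obtains $\hat\omega>0$ and $\eta\ge0$ by computing the Hessian of $\Phi$, its
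determinant, and $\tr_{\hat\omega}\Theta$ \cite[Section 2]{E}. We read both facts off one
sum-of-squares identity (Lemma~\ref{pos}).
\end{enumerate}

We also need neither the Gauduchon property of $\hat\omega$ nor the description of $T$ on
surfaces by volumes and curves. Apart from the maximum principle, the only result quoted in
the proof of Theorem~\ref{A} is the basic existence theorem \cite[Theorem 1.2]{TW}, on
which \cite{E} also rests. It says that on any compact Hermitian manifold, \eqref{flow} has
a unique maximal solution, and
\begin{equation}\label{T}
 T=\sup\{t\ge0:\ \omega_0-t\Ric(\omega_0)+\ddb h>0\text{ for some }h\in C^\infty(M,\mathbb R)\}.
\end{equation}
We use this formula only to see that $T\ge1/n$.

\subsection*{Notation}
We write $\Delta=g^{i\bar j}\de_i\de_{\bar j}$ for the Laplacian of $\omega=\omega(t)$, and
$\Box=\de_t-\Delta$. Constants may depend on $\gamma$ and $\omega_0$, but not on $t$.

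\section{Three lemmas}

In this section $\omega_0$ is any Hermitian metric on $M$.

\begin{lem}\label{pos}
We have $0\le\eta\le\hat\omega$ and $\hat\omega>0$.
\end{lem}

\begin{proof}
Let $\theta_j=dz_j-a_jz_j\,\de\rho$. Applying $\db$ to \eqref{rho} gives
$\sum_je^{-a_j\rho}z_j\bar\theta_j=0$. Applying $\im\,\de$ to this gives
\[
 \Big(\sum_ja_j|z_j|^2e^{-a_j\rho}\Big)\,\eta
 =\sum_je^{-a_j\rho}\,\im\,\theta_j\wedge\bar\theta_j .
\]
So $0\le\eta\le\eta+\Theta=\hat\omega$. A null $(1,0)$-vector of $\hat\omega$ is
annihilated by $\de\rho$ and by every $\theta_j$, hence by every $dz_j$, so it is zero.
\end{proof}

For $k=1,\dots,n$ put
\[
 f_k=e^{a_k\rho}\,\Big|\frac{\de}{\de z_k}\Big|^2_{\omega(t)} .
\]
Since $e^{a_k\rho\circ\gamma}=|\alpha_k|^2e^{a_k\rho}$, the functions $f_k$ and the metric
$\chi$ descend to $M$. As $M$ is compact and $\tr_\chi\omega=\sum_kf_k$,
\begin{equation}\label{sum}
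 \omega\le\Big(\sum_kf_k\Big)\chi\le C\Big(\sum_kf_k\Big)\hat\omega .
\end{equation}

\begin{lem}\label{key}
There is a constant $B>0$ such that, for each $k$,
\[
 \Box f_k\le B\tr_\omega\omega_0-a_kf_k\tr_\omega\eta\qquad\text{on }M\times[0,T).
\]
\end{lem}

\begin{proof}
Fix $k$ (it is never summed), and fix a compact set $K\subset\C^n\setminus\{0\}$ that maps
onto $M$. Let $p\in K$. Write the first-order Taylor expansion of $a_k\rho$ at $p$ as
\[
 a_k\rho=\ell+\bar\ell+r,
\]
with $\ell$ holomorphic and affine. Then $r(p)=0$, $dr(p)=0$ and $\ddb r=a_k\eta$. Near $p$
use the holomorphic coordinates
\[
 w_k=\int_{p_k}^{z_k}e^{-\ell}\,dz_k,\qquad w_j=z_j\quad(j\ne k),
\]
where the other variables are held fixed in the integral. For the rest of this proof,
components and derivatives refer to $w$. Since $\de/\de w_k=e^\ell\,\de/\de z_k$, we have
$f_k=e^rg_{k\bar k}$. Hence, at $p$,
\begin{align*}
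 \Delta f_k&=g^{i\bar j}\de_i\de_{\bar j}g_{k\bar k}+a_kf_k\tr_\omega\eta,\\
 \de_tf_k&=\de_k\de_{\bar k}\log\det g
   =g^{i\bar j}\de_k\de_{\bar k}g_{i\bar j}-|\de_kg|_g^2
   \le g^{i\bar j}\de_k\de_{\bar k}g_{i\bar j}.
\end{align*}
Subtracting, we get
\[
 \Box f_k\le g^{i\bar j}E_{i\bar j}-a_kf_k\tr_\omega\eta,\qquad\text{where}\quad
 E_{i\bar j}=\de_k\de_{\bar k}g_{i\bar j}-\de_i\de_{\bar j}g_{k\bar k}.
\]
Because $\de_tg_{i\bar j}=\de_i\de_{\bar j}\log\det g$, we have $\de_tE_{i\bar j}=0$. So
the real $(1,1)$-form $E_p=\im\,E_{i\bar j}\,dw_i\wedge d\bar w_j|_p$ is determined by
$\omega_0$ and the chart. The chart depends smoothly on $p$, and therefore so does $E_p$.
By compactness there is one constant $B$ with $E_p\le B\omega_0$ for all $p\in K$ and all
$k$. Taking the trace with respect to $\omega$ proves the lemma.
\end{proof}

Next we introduce the potential. The volume form
$\Omega=\varepsilon e^{-n\rho}(\im\sum_jdz_j\wedge d\bar z_j)^n$ descends to $M$, since
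$e^{nc}=|\alpha_1\cdots\alpha_n|^2$. Choose the constant $\varepsilon>0$ so that
$\Omega\le e^{-n}\omega_0^n$, and put
\[
 \vp(\cdot,t)=\int_0^t\log\frac{\omega(s)^n}{\Omega}\,ds .
\]
By the definition of $\Omega$,
\begin{equation}\label{ric}
 \Ric(\omega)=n\eta-\ddb\log(\omega^n/\Omega).
\end{equation}
Integrating \eqref{flow} in time therefore gives
\begin{equation}\label{pot}
 \omega=\omega_0-nt\,\eta+\ddb\vp .
\end{equation}

\begin{lem}\label{max}
If $T<\infty$, there is a constant $C$ such that for all $t<T$,
\[
 \omega(t)\le C\Big(1+\vp(\cdot,t)-\min_{M\times[0,t]}\vp\Big)\,\hat\omega .
\]
\end{lem}

\begin{proof}
Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\omega_0$ with respect to $\omega$.
By the choice of $\varepsilon$ and the inequality $\log\lambda\le\lambda/2$,
\[
 \de_t\vp\ge n-\sum_j\log\lambda_j\ge n-\tfrac12\tr_\omega\omega_0 .
\]
By \eqref{pot}, $\Delta\vp=n-\tr_\omega\omega_0+nt\tr_\omega\eta$. Since $\eta\ge0$, it
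follows that $\Box\vp\ge\frac12\tr_\omega\omega_0-nT\tr_\omega\eta$. With $A=2B+2$,
Lemma~\ref{key} gives
\[
 \Box(f_k-A\vp)\le-\tr_\omega\omega_0+(AnT-a_kf_k)\tr_\omega\eta .
\]
The right side is negative wherever $f_k\ge AnT/a_k$. Let $(x_0,t_0)$ be a maximum point of
$f_k-A\vp$ on $M\times[0,t]$. Then either $t_0=0$ or $f_k(x_0,t_0)<AnT/a_k$. In both cases
$f_k(x_0,t_0)\le C$, so
\[
 f_k(x,t)\le C+A\big(\vp(x,t)-\vp(x_0,t_0)\big)\qquad\text{for all }x\in M.
\]
Now sum over $k$ and use \eqref{sum}.
\end{proof}

\section{Proof of Theorem \ref{A}}

By Lemma~\ref{max}, it suffices to show that $T=1/n$ and that $u=\vp+\psi$ is bounded. By
\eqref{pot} and Lemma~\ref{pos},
\begin{gather}
 \omega=\hat\omega-nt\,\eta+\ddb u\qquad(0\le t<T),\label{u}\\
 (1-nt)\,\hat\omega\le\hat\omega-nt\,\eta\le\hat\omega\qquad(t\ge0).\label{ref}
\end{gather}

\emph{The existence time.} Take $h=-\psi-t\log(\omega_0^n/\Omega)$ in \eqref{T}. By
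\eqref{ric}, the form appearing there equals $\hat\omega-nt\,\eta$, which is positive for
$t<1/n$ by \eqref{ref}. So $T\ge1/n$. If $T>1/n$, then at a maximum point of
$u(\cdot,1/n)$, equation \eqref{u} gives $0<\omega\le\hat\omega-\eta=\Theta$. This is
impossible, since $\Theta$ has rank at most one. Thus $T=1/n$.

\emph{The bound on $u$.} Recall that $\de_tu=\log(\omega^n/\Omega)$, and fix
$D>\max_M|\log(\hat\omega^n/\Omega)|$. By \eqref{u} and \eqref{ref}, we have $\de_tu<D$ at
a spatial maximum of $u$, and $\de_tu>n\log(1-nt)-D$ at a spatial minimum. The maximum
principle gives
\[
 \min_M\psi-Dt+\int_0^tn\log(1-ns)\,ds\ \le\ u(\cdot,t)\ \le\ \max_M\psi+Dt .
\]
The integral is at least $-1$ for $t<1/n$, so $u$ is bounded. \qed

\section{Proof of Theorem \ref{B}}

This section is not needed for Edwards's theorem. The idea of bounding the potential by
means of a second-order estimate goes back to Weinkove; see \cite[Section 3]{TWe}. Here the
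estimate of Lemma~\ref{max} is linear in $\vp$, so Harnack's inequality suffices. We use it
in the following form, for the fixed elliptic operator $Lv=\tr_{\hat\omega}\ddb v$ on the
compact connected manifold $M$.

\begin{quote}
For each $\Lambda>0$ there is $C_\Lambda$ such that every smooth $v>0$ with
$|Lv|\le\Lambda v$ satisfies $\max_Mv\le C_\Lambda\min_Mv$.
\end{quote}
This is \cite[Theorem 8.20]{GT}, applied in finitely many coordinate balls to the equation
$Lv-qv=0$, whose coefficient $q=Lv/v$ is bounded by $\Lambda$.

\medskip
Choose $N$ with $\omega_0\le N\hat\omega$. If $T>N/n$, then \eqref{pot} gives
$0<\omega\le N\Theta$ at a maximum point of $\vp(\cdot,N/n)$, which is impossible. So
$T\le N/n$. Next, \eqref{pot} gives
\[
 \de_t^2\vp=\tr_\omega\de_t\omega=\Delta\de_t\vp-n\tr_\omega\eta\le\Delta\de_t\vp ,
\]
so $\de_t\vp\le C$ by the maximum principle. Hence
$\min_{M\times[0,t]}\vp\ge\min_M\vp(\cdot,t)-CT$. Fix $t<T$ and put
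\[
 v=1+\vp(\cdot,t)-\min_M\vp(\cdot,t),
\]
so that $\min_Mv=1$. Lemma~\ref{max} now gives $0<\omega(t)\le Cv\,\hat\omega$. By
\eqref{pot},
\[
 |Lv|=\big|\tr_{\hat\omega}\big(\omega(t)-\omega_0+nt\,\eta\big)\big|\le\Lambda v ,
\]
with $\Lambda$ independent of $t$. Harnack's inequality gives $v\le C_\Lambda$, and
therefore $\omega(t)\le CC_\Lambda\,\hat\omega$. \qed

\end{document}
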